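\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\yas}{y_{\mathrm{as}}}

\begin{document}
\title[Boutroux ansatz for degenerate $P_{\mathrm{III}}$]
{A short proof of the Boutroux ansatz for the degenerate third Painlev\'e equation}
\date{Claude. Autonomous unpublished manuscript}

\begin{abstract}
Shimomura showed that, in generic directions near infinity, a general solution
of the degenerate third Painlev\'e equation is asymptotic to a Weierstrass
$\wp$-function whose phase is given by the monodromy data. We give a short proof.
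The monodromy data are computed only at zeros of the solution, where two ratios
of Wronskians for a scalar equation suffice, and Gronwall's inequality covers the
rest of the strip. Neither Airy functions nor theta-functions are needed. We
obtain the error term $O(x^{-1})$ and correct a constant in the phase shift.

\vskip0.2cm\noindent
2020 {\it Mathematics Subject Classification.} 34M55, 34M56, 34M60, 33E05.

\noindent
{\it Key words and phrases.} degenerate third Painlev\'e equation; elliptic
asymptotics; Boutroux equations; monodromy data; WKB analysis.
\end{abstract}
\maketitle

\section{Introduction}\label{sc1}

The third Painlev\'e equation of type $D_7$ \cite{Sa}, also called the degenerate
one, can be written as
\begin{equation}\label{P}
y''=\frac{(y')^2}{y}-\frac{y'}{x}-2y^2+\frac{3a}{x}+\frac1y,\qquad a\in\mathbb{C}.
\end{equation}
Kitaev and Vartanian \cite{KV1}, \cite{KV2} parametrised its solutions by
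monodromy data and found their asymptotics along certain special rays. After a
rescaling and a diagonal gauge transformation, their linear system is
\begin{equation}\label{L}
\frac{d\Psi}{d\lambda}=\frac x3\biggl(
\Bigl(-i\lambda+\frac{2iyp-3\theta/x}{\lambda}\Bigr)\sigma_3
-2i\begin{pmatrix}0&y\\ p&0\end{pmatrix}+\frac{2i}{\lambda^{2}}\sigma_1\biggr)\Psi,
\end{equation}
where
\begin{equation}\label{p}
\theta=\frac12+ia,\qquad p=\frac{1+iy'}{2y^2}-\frac{i(1+3ia)}{2xy}.
\end{equation}
This is system (1.3) of \cite{Sh}, with $p$ in place of $y'$ as a parameter.

In generic directions, Painlev\'e transcendents are expected to resemble elliptic
functions \cite{Bo}. For the first and second equations see \cite{JK}, \cite{K2},
and for the sine-Gordon reduction of the third see \cite[Chap.~16]{FIKN}. For
\eqref{P} the result is due to Shimomura \cite{Sh}, and his proof is the only one
known to us. He analyses \eqref{L} for arbitrary $(y,y')$, matching WKB solutions
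with Airy functions at two turning points. He then inverts the resulting
relations with theta-functions and applies Kitaev's justification scheme
\cite{K1}. The modulus of the elliptic curve requires a separate long argument.

Our proof rests on three observations.

(1) For $y=0$, system \eqref{L} is a scalar equation with no apparent singularity.
Its monodromy invariants are, to leading order, exponentials of \emph{affine}
functions of $x$ and an accessory parameter. Two linear equations therefore
locate a lattice of zeros of $y(x)$.

(2) Every point of the strip is at bounded distance from such a zero. Hence the
continuous dependence of solutions of a differential equation on its data gives
the asymptotics everywhere in the strip.

(3) The Boutroux equations for the modulus $A$ amount to one equation
$M(A)=3\pi e^{-2i\phi}$, where $M$ is a strictly monotone map of the plane.

Several ingredients are borrowed. The reduction to a scalar equation at a movable
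pole or zero is known \cite{IN}, \cite{XXZ}. The work closest to (1) is that of
Masoero \cite{M1}, \cite{M2}, who located the poles of the tritronqu\'ee solution
of the first equation by Bohr--Sommerfeld conditions. We evaluate ratios of
Wronskians of recessive solutions in the manner of Gaiotto, Moore and Neitzke
\cite{GMN}. The local comparison in (2) goes back to Boutroux. The map $M$ is the
gradient of a regularised area, a functional which Eynard and Oukassi \cite{EO}
minimised to construct Boutroux curves.

The theorems are stated in Section \ref{sc2}. They have the hypotheses and the
domains of \cite[Theorems 2.1--2.3]{Sh} and a smaller error. Two constants differ
from those printed there, as explained in Remarks \ref{rem1} and \ref{rem3}.
Section \ref{sc3} collects exact identities, Section \ref{sc4} contains the WKB
calculation, and Section \ref{sc5} proves the theorems. The modulus and the Stokes
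graph are treated in Section \ref{sc6}. No result of \cite{Sh} is used. We take
for granted the existence of canonical solutions at an irregular singular point
and their holomorphic dependence on parameters \cite{Si}, \cite{FIKN}, and the
fact that solutions of \eqref{P} are meromorphic on the universal covering of
$\mathbb{C}\setminus\{0\}$ \cite{GLS}.

Our notation is
$\sigma_1=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$,
$\sigma_3=\bigl(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\bigr)$,
$\sgn v=v/|v|$, and $[f,g]=fg_s-f_sg$ for functions of $s$.

\section{Main results}\label{sc2}

\subsection{Monodromy data}
For any $y,p\in\mathbb{C}$ and $j\in\mathbb{Z}$, system \eqref{L} has unique
solutions
\begin{align*}
Y^\infty_j&=(I+O(\lambda^{-1}))\lambda^{-\theta\sigma_3}e^{-(i/6)x\lambda^2\sigma_3},
&&\lambda\to\infty,\quad |2\arg\lambda+\arg x-j\pi|<\pi,\\
Y^0_j&=\tfrac{i}{\sqrt2}(\sigma_1+\sigma_3+O(\lambda))e^{-(2i/3)x\lambda^{-1}\sigma_3},
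&&\lambda\to0,\quad |\arg\lambda-\arg x-j\pi|<\pi.
\end{align*}
Define the Stokes matrices and the connection matrix by
$$
Y^\infty_{j+1}=Y^\infty_jS^\infty_j,\qquad Y^0_{j+1}=Y^0_jS^0_j,\qquad
Y^\infty_0=Y^0_0G,\quad G=(g_{ij})\in SL_2(\mathbb{C}).
$$
The matrix $S_0^\infty$ is lower unitriangular, and $S^\infty_1$, $S^0_0$ are upper
unitriangular. Along a solution of \eqref{P}, $G$ is constant up to a diagonal
factor on the right (Proposition \ref{iso}), and we say that the solution is
labelled by $G$. In \cite{KV1} and \cite{Sh} this factor is normalised in a
particular way, which does not affect any statement below.

\subsection{Elliptic curve and Boutroux equations}\label{ssc2.2}
Let $\Pi_A$ be the curve $w^2=4z^3-Az^2+1$. For a cycle $\bc$ on it put
$$
\Omega_\bc=\int_\bc\frac{dz}{w},\qquad J_\bc=\int_\bc\frac{w}{z^2}\,dz .
$$
The second integrand has no residues. By Proposition \ref{mod}, for each real
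$\phi\notin(\pi/3)\mathbb{Z}$ there is exactly one $A=A_\phi$ such that $\Pi_A$ is
nonsingular and satisfies the Boutroux equations
\begin{equation}\label{BE}
\im e^{i\phi}J_\bc=0\quad\text{for every cycle $\bc$.}
\end{equation}
It extends continuously to all $\phi$, with $A_0=3\cdot2^{2/3}$. For $A=A_0$ we
have $w^2=4(z-c)^2(z+c/2)$, where $c=2^{-1/3}$.

For $A$ near $A_0$, let $z_0,z_1$ be the roots of $w^2$ near $c$, and $z_2$ the root
near $-c/2$. For $A=A_\phi$ they are numbered so that $\phi\im(z_1-z_0)>0$. Cut the
plane along $[z_0,z_1]$ and along the horizontal ray to the left of $z_2$. The
upper sheet is the one on which $w\sim2z^{3/2}>0$ as $z\to+\infty$. At its point
$0^+$ over $z=0$ we have $w=-1$.

Let $\ba$ be a small anticlockwise loop around $[z_0,z_1]$ on the upper sheet. Let
$\bb$ be the lift of a clockwise convex loop which surrounds $z_2$, $0$, $z_1$ but
not $z_0$, its upper part lying on the upper sheet. Then
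$\im(\Omega_\bb/\Omega_\ba)>0$. Put
$$
\Omega_*=\int_{z_2}^{0^+}\frac{dz}{w},\qquad
\Omega_0=\int_\infty^{0^+}\frac{dz}{w}=\frac{\Omega_\ba}2+\Omega_* .
$$
The first path is the segment $[z_2,0]$, and the second is the upper shore of the
ray followed by this segment. For all $0<|\phi|<\pi/3$ the roots, loops and paths
on $\Pi_{A_\phi}$ are defined by continuous deformation. The constants
$\Omega_\ba$, $\Omega_\bb$, $\Omega_0$ are those of \cite{Sh}. Congruences are taken
modulo $\Omega_\ba\mathbb{Z}+\Omega_\bb\mathbb{Z}$.

Let $\wp(u)$ be the Weierstrass function with $g_2=A_\phi^2/12$ and
$g_3=A_\phi^3/216-1$. Then $z=\wp(u)+A_\phi/12$ and $w=\wp'(u)$ for
$u=\int_\infty^zdz/w$. In particular
\begin{equation}\label{wp0}
\wp(-\Omega_0)+A_\phi/12=0,\qquad \wp'(-\Omega_0)=1 .
\end{equation}

\subsection{Main theorems}
Let $y(x)$ be a solution of \eqref{P} labelled by $G$.

\begin{thm}\label{thm1}
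Suppose that either
\begin{align*}
&0<\phi<\pi/3,&&g_{11}g_{12}g_{22}\ne0,&&\rho:=g_{12}/g_{22},\qquad\text{or}\\
&{-\pi/3}<\phi<0,&&g_{11}g_{21}g_{22}\ne0,&&\rho:=g_{11}/g_{21}.
\end{align*}
Put $\yas(x)=\wp(i(x-x_0))+A_\phi/12$, where
\begin{equation}\label{x0}
-ix_0\equiv\frac{i}{2\pi}\bigl(\Omega_\ba\log(i\rho)-\Omega_\bb\log(-g_{11}g_{22})\bigr)
-ia\Omega_* ,
\end{equation}
and let $\mathcal{P}$ be the set of poles of $\yas$. For any $\kappa_0,\delta_0>0$
there is $t_\infty$ such that
\begin{equation}\label{main}
y(x)=\yas(x)+O(x^{-1}),\qquad y'(x)=\yas'(x)+O(x^{-1})
\end{equation}
uniformly in the cheese-like strip
$$
S=\{x=te^{i\phi}\mid \re t>t_\infty,\ |\im t|<\kappa_0,\
\operatorname{dist}(x,\mathcal{P})\ge\delta_0\}.
$$
Consequently $y(x)=\wp\bigl(i(x-x_0)+O(x^{-1/2})\bigr)+A_\phi/12$ in $S$.
\end{thm}

\begin{rem}\label{rem1}
For $\phi>0$, formula \eqref{x0} can be rewritten as
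$$
-ix_0\equiv\frac{i}{2\pi}\Bigl(\Omega_\ba\log\frac{g_{12}}{g_{22}}
-\Omega_\bb(\log(g_{11}g_{22})-\pi i)\Bigr)-ia\Omega_0+\frac{2ia-1}{4}\,\Omega_\ba,
$$
and similarly for $\phi<0$. The last term is absent from
\cite[Theorems 2.1 and 2.2]{Sh}. (We refer throughout to the arXiv text.) It is not
a period in general, so those formulas need this correction. Up to a half-period,
it comes from the position of $\bb$ relative to $z=0$, which puts $\Omega_*$ rather
than $\Omega_0$ into \eqref{leg2} below.
\end{rem}

\begin{rem}\label{rem2}
Here is a formal check of \eqref{x0}, which is not used in the proof. Let
$g_{21}=0$ and $\nu=2^{1/3}3^{1/2}$. By \cite[Theorem 3.2]{KV1}, in the form quoted
in \cite[Example 2.3]{Sh}, $y-c$ behaves on the positive axis like a positive
multiple of $e^{\pi i/4}\rho\,(2-\sqrt3)^{ia}x^{-1/2}e^{-i\nu x}$. As $\phi\to+0$
we have $\Omega_\ba\to2\pi i/\nu$ and $e^{\nu\Omega_*}\to2-\sqrt3$, and the argument
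of $q=e^{\pi i\Omega_\bb/\Omega_\ba}$ tends to $-\pi/4$. The corresponding Fourier
mode of $\yas$ becomes $\nu^2\,iq\,\rho\,(2-\sqrt3)^{ia}e^{-i\nu x}$. It has the same
phase and the same dependence on $a$ and $\rho$. Without the correction there would
be an extra factor $-ie^{-\pi a}$.
\end{rem}

The other generic directions are reached by rotation.

\begin{thm}\label{thm2}
Let $\phi=\tilde\phi+2m\pi/3$ with $m\in\mathbb{Z}$ and $0<|\tilde\phi|<\pi/3$. Suppose
that $\tilde\phi$ and
$$
G^{(m)}=(S_0^0\sigma_1)^m\,G\,\sigma_3^m\,e^{(m\pi/3)(a-i/2)\sigma_3}
$$
satisfy the hypothesis of Theorem \ref{thm1}. Then its conclusion holds in the
direction $\phi$. In \eqref{x0} one uses $G^{(m)}$ for $G$, and for
$\Omega_\ba,\Omega_\bb,\Omega_*$ one uses $e^{2m\pi i/3}$ times their values at
$\tilde\phi$.
\end{thm}

\begin{rem}\label{rem3}
For $m=-n<0$ the first factor of $G^{(m)}$ is $(\sigma_1(S^0_0)^{-1})^n$. The inverse
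is missing in \cite[Theorem 2.3]{Sh}.
\end{rem}

\section{Isomonodromy deformation and monodromy data}\label{sc3}

By \eqref{p}, equation \eqref{P} is equivalent to
\begin{equation}\label{yp}
y'=i(1-2y^2p)+\frac{1+3ia}{x}\,y,\qquad p'=-i(1-2yp^2)-\frac{2+3ia}{x}\,p .
\end{equation}
This system is regular at $y=0$, where $y'=i$. The following fact is from
\cite{KV1}.

\begin{prop}\label{iso}
Along a solution of \eqref{yp}, $G$ changes only by a diagonal factor on the right.
\end{prop}

\begin{proof}
Comparison of the powers of $\lambda$ shows that, under \eqref{yp}, the operator
$$
\mathcal{D}=x\partial_x+\lambda\partial_\lambda
+\frac{ix\lambda^2}{2}\sigma_3+ix\lambda\begin{pmatrix}0&y\\p&0\end{pmatrix}
$$
maps solutions of \eqref{L} to solutions. So $\mathcal{D}Y=YC$ with $C$ independent of
$\lambda$, for $Y=Y_0^0$ and for $Y=Y_0^\infty$. The matrix
$YCY^{-1}=(\mathcal{D}Y)Y^{-1}$ is $O(\lambda)$ at $0$ in the first case and
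$O(\lambda^2)$ at $\infty$ in the second. In both sectors, each of the two exponentials
dominates somewhere. Hence $C=0$ for $Y_0^0$, and $C$ is diagonal for $Y^\infty_0$.
With the latter $C$ we obtain $xG'=GC$.
\end{proof}

The map $\mathcal{T}\Psi(\lambda)=\sigma_3\Psi(\lambda e^{-\pi i})$ also preserves the
solutions of \eqref{L}. Comparing asymptotics, we find
\begin{equation}\label{T}
\mathcal{T}Y^0_j=Y^0_{j+1}\sigma_1,\qquad
\mathcal{T}Y^\infty_j=Y^\infty_{j+2}\,\sigma_3e^{\pi i\theta\sigma_3}.
\end{equation}
Application of $\mathcal{T}^m$ to $Y_0^\infty=Y^0_0G$ gives
\begin{equation}\label{Tm}
Y^\infty_{2m}\,\sigma_3^me^{m\pi i\theta\sigma_3}=Y^0_0\,(S^0_0\sigma_1)^mG,
\qquad m\in\mathbb{Z}.
\end{equation}

\begin{prop}\label{uniq}
Let $\rho$ denote one of $g_{12}/g_{22}$ and $g_{11}/g_{21}$. Two solutions of \eqref{P}
with the same finite nonzero values of $g_{11}g_{22}$ and $\rho$ coincide.
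\end{prop}

\begin{proof}
Mark the second solution by a tilde, and fix $x$ at which $y,p,\tilde y,\tilde p$ are
finite. Since $\det G=\det\tilde G=1$, we have $\tilde G=G\Delta$ with $\Delta$ diagonal.
For $m=1$, \eqref{Tm} reads
$$
S_0^\infty S_1^\infty\sigma_3e^{\pi i\theta\sigma_3}=G^{-1}S_0^0\sigma_1G .
$$
Its $(1,1)$ entry is
$e^{\pi i\theta}=(S^0_0)_{12}\,g_{11}g_{22}+g_{21}g_{22}-g_{11}g_{12}$. Thus $G$
determines $S_0^0$, then $S_0^\infty S_1^\infty$, and then both triangular factors.
With \eqref{T} it follows that $\tilde S^0_j=S^0_j$ and
$\tilde S_j^\infty=\Delta^{-1}S_j^\infty\Delta$ for all $j$. Hence
$$
\tilde Y^0_j(Y^0_j)^{-1}=\tilde Y_j^\infty\Delta^{-1}(Y_j^\infty)^{-1}
$$
is independent of $j$, and it is single-valued by \eqref{T}. It tends to $I$ at $0$ and
is bounded at $\infty$, so it equals $I$. The two systems \eqref{L} are therefore the
same.
\end{proof}

The variable $p$ has poles at the zeros of $y$ with $y'=-i$. The next system is
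regular at those points too.

\begin{lem}\label{third}
For a solution of \eqref{P} put $N=y''-(y'-3a)/x$ and $H=N/y+6y$. Then
\begin{equation}\label{H}
y''=Hy-6y^2+\frac{y'-3a}{x},\qquad H'=\frac{12y-2H}{x}.
\end{equation}
At a zero of $y$ where $p$ is finite, $H=4p-(1+9a^2)x^{-2}$.
\end{lem}

\begin{proof}
Multiplying \eqref{P} by $y$ and differentiating, we get $yN'=y'N-6y^2y'-2yN/x$,
which is the equation for $H$. Near the zero, the first equation of \eqref{yp} and
its derivative give $N=(4p-(1+9a^2)x^{-2})y+O(y^2)$.
\end{proof}

\section{WKB analysis}\label{sc4}

\subsection{The scalar equation}
Fix $\phi$ with $0<|\phi|<\pi/3$. We consider \eqref{L} with
\begin{equation}\label{sec}
y=0,\qquad 4p=A_\phi-\frac Bk+\frac{a^2}{4k^2},\qquad k=\frac x6 .
\end{equation}
The estimates of this section hold uniformly as $\re e^{-i\phi}x\to+\infty$ with $B$
and $\im e^{-i\phi}x$ bounded.

Put $\lambda=e^{-s/2}$ and $z=e^s$. For a column solution ${}^t(\Psi_1,\Psi_2)$ let
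$\psi=\lambda^{1/2}\Psi_1$ and $\chi=\lambda^{-1/2}\Psi_2$. Then
$$
\psi_s=i\Bigl(\frac kz+\frac a2\Bigr)\psi-2ik\chi,\qquad
\chi_s=-2ik(z-p)\psi-i\Bigl(\frac kz+\frac a2\Bigr)\chi ,
$$
and elimination of $\chi$ gives
\begin{equation}\label{S}
\psi_{ss}+(k^2V+kW)\psi=0,\qquad V=4z-A_\phi+\frac1{z^2}=\frac{w^2}{z^2},\qquad
W=\frac{a+i}{z}+B .
\end{equation}
Let $e_1,e_2$ and $f_1,f_2$ be the solutions of \eqref{S} which come from the columns of
$Y_0^0$ and $Y_0^\infty$, respectively. From $(f_1,f_2)=(e_1,e_2)G$ and $\det G=1$ we get
\begin{equation}\label{wr}
g_{11}g_{22}=\frac{[f_1,e_2]}{[f_1,f_2]}\,\frac{[e_1,f_2]}{[e_1,e_2]},\qquad
\frac{g_{1j}}{g_{2j}}=-\frac{[f_j,e_2]}{[f_j,e_1]}\quad(j=1,2).
\end{equation}
The second column of $\mathcal{T}Y_0^0=Y^0_0S_0^0\sigma_1$ gives
\begin{equation}\label{deck}
e_1(s-2\pi i)=ie_2(s).
\end{equation}

\subsection{The Stokes graph}
By \eqref{BE}, the function
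$$
\zeta=e^{i\phi}\int_{z_2}^z\frac{w}{z^2}\,dz=e^{i\phi}\int\sqrt V\,ds,\qquad \sqrt V=w/z,
$$
is determined up to sign and a real additive constant. So $|\im\zeta|$ is single-valued,
and it vanishes at $z_0,z_1,z_2$. Its zero set $Z_\phi$ is the Stokes graph. We lift the
graph to the $s$-plane and call the components of its complement \emph{faces}. Let
$E_1,E_2,F_1,F_2$ be the faces which contain the far parts of the following rays
(Figure \ref{fig}):
\begin{equation}\label{rays}
\begin{aligned}
E_1,\,E_2&:\quad \re s\to+\infty,\quad \im s=-2\phi-\pi,\ \ -2\phi+\pi;\\
F_1,\,F_2&:\quad \re s\to-\infty,\quad \im s=\phi+\pi/2,\ \ \phi-\pi/2 .
\end{aligned}
\end{equation}
By the asymptotics of $Y_0^0$ and $Y_0^\infty$, the solution $e_j$ is \emph{recessive} in
$E_j$, and $f_j$ is recessive in $F_j$. That is, the solution and its derivative tend to
$0$ in a small half-strip around the ray. The next proposition is proved in
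Section \ref{sc6}.

\begin{prop}\label{graph}
The graph $Z_\phi$ consists of a Jordan curve around $0$ through $z_0,z_1,z_2$, arcs from
$z_1$ and $z_2$ to $0$, and an arc from $z_0$ to $\infty$. In particular each face is
simply connected and has one end. The loops $\ba$ and $\bb$ can be drawn from a point
$s\in E_2$, on the branch with $w\sim2e^{3s/2}$ in $E_2$, so that

$(1)$ $\ba$ runs through $E_2,F_1,F_2,E_1,E_2$ and returns to $s$;

$(2)$ $\bb$ runs through $E_2,F_j,E_1$ and ends at $s-2\pi i$, where $j=2$ if $\phi>0$
and $j=1$ if $\phi<0$.
\end{prop}

\begin{figure}[htb]
\centering\unitlength=0.75mm
\begin{picture}(100,64)(-50,-32)
\thicklines
\put(-45,4){\line(1,0){41}}\put(4,-4){\line(1,0){41}}
\put(-45,22){\line(1,0){45}}\put(-45,-22){\line(1,0){45}}
\qbezier(-4,4)(0,0)(4,-4)
\qbezier(-4,4)(-2,13)(0,22)\qbezier(4,-4)(2,-13)(0,-22)
\qbezier(0,22)(1,26.5)(2,31)\qbezier(0,-22)(-1,-26.5)(-2,-31)
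\put(-4,4){\circle*{1.8}}\put(4,-4){\circle*{1.8}}
\put(0,22){\circle*{1.8}}\put(0,-22){\circle*{1.8}}
\put(-1,4){$z_1$}\put(6,-9){$z_0$}\put(3,20){$z_2$}\put(3,-24){$z_2$}
\put(-30,11){$F_1$}\put(-30,-11){$F_2$}\put(26,11){$E_2$}\put(26,-20){$E_1$}
\end{picture}
\caption{Scheme of the Stokes graph in the $s$-plane for $0<\phi<\pi/3$}\label{fig}
\end{figure}

\subsection{WKB solutions}
Put $P=k\sqrt V+W/(2\sqrt V)$ and
\begin{equation}\label{om}
\omega=iP\,ds=\Bigl(\frac{ix}{6}\,\frac{w}{z^2}+\frac{ia-1}{2}\,\frac1{zw}
+\frac{iB}{2}\,\frac1w\Bigr)dz .
\end{equation}
In each face we choose the sign of $\sqrt V$ for which $\im\zeta>0$. In $E_2$ this is the
branch $w\sim2e^{3s/2}$. We need only the classical Liouville--Green estimate
(cf.~\cite[Chap.~6]{Ol}).

\begin{lem}\label{LG}
Let $\psi_D\not\equiv0$ be recessive in a face $D$. There is a function
$\Phi_D=\mathrm{const}\cdot V^{-1/4}\exp\int\omega$ on $D$ such that, at any fixed interior
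point of any edge of $D$,
$$
\psi_D=\Phi_D\,(1+O(x^{-1})),\qquad (\psi_D)_s=ik\sqrt V\,\Phi_D\,(1+O(x^{-1})).
$$
\end{lem}

\begin{proof}
From the given point follow the curve $\re\zeta=\mathrm{const}$ into $D$. Along it
$\im\zeta$ increases, so it meets no zero of $V$ and runs to the end of $D$. The part of
$D$ where $\im\zeta$ is large is mapped by $\zeta$ conformally onto a half-plane. There we
bend the curve, keeping $|\arg d\zeta-\pi/2|\le\pi/4$, so that its tail lies on the line
$\re\zeta=0$. Call this path $\gamma$. Its tail is asymptotic to the ray \eqref{rays} and
does not depend on the starting point.

On $\gamma$ the functions $W/V$, $W^2/V$, $V_s/V$ and their derivatives are bounded. Hence
$P\,ds=ke^{-i\phi}(1+O(k^{-1}))\,d\zeta$ has positive imaginary part, and
$$
Q=\frac{W^2}{4V}-P^{1/2}(P^{-1/2})_{ss}
$$
is bounded. Since $V$ grows exponentially, $\int_\gamma|Q/P|\,|ds|=O(k^{-1})$. The function
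$\psi=\eta\,P^{-1/2}\exp\int\omega$ solves \eqref{S} provided that, along $\gamma$,
$$
\eta(s)=1+\frac1{2i}\int_s^\infty\Bigl(\exp\Bigl(2\int_s^{s'}\omega\Bigr)-1\Bigr)
\frac{Q(s')}{P(s')}\,\eta(s')\,ds' .
$$
The exponential has modulus at most $1$. Iteration therefore gives a solution with
$\eta-1=O(k^{-1})$ and $\eta_s/P=O(k^{-1})$. The resulting $\psi$ is determined by the tail
of $\gamma$. It is proportional to $\psi_D$, because the constant $[\psi,\psi_D]$ tends to
$0$ along $\gamma$. Finally $P=k\sqrt V(1+O(k^{-1}))$.
\end{proof}

\subsection{Calculation of the connection matrix}
Let the faces $D$ and $D'$ share an edge. Their branches of $\sqrt V$ are opposite on it,
so Lemma \ref{LG} gives
$$
[\psi_D,\psi_{D'}]=-2ik\sqrt V\,\Phi_D\Phi_{D'}\,(1+O(x^{-1})),
$$
with the branch of $D$. If $\Phi_{D'}$ is continued across the edge, the product
$\sqrt V\,\Phi_D\Phi_{D'}$ is constant in $D$. Hence, for two neighbours $D',D''$ of $D$,
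\begin{equation}\label{ratio}
\frac{[\psi_D,\psi_{D'}]}{[\psi_D,\psi_{D''}]}=C\,(1+O(x^{-1})),
\quad\text{where $\Phi_{D'}=C\,\Phi_{D''}$ in $D$.}
\end{equation}

\begin{prop}\label{key}
Define $\rho$ as in Theorem \ref{thm1}. The connection matrix of \eqref{L} with the
parameters \eqref{sec} satisfies
$$
-g_{11}g_{22}=\exp\Bigl(\int_\ba\omega+O(x^{-1})\Bigr),\qquad
-i\rho=\exp\Bigl(\int_\bb\omega+O(x^{-1})\Bigr).
$$
\end{prop}

\begin{proof}
Take $\psi_{E_j}=e_j$ and $\psi_{F_j}=f_j$. Write $\Phi_{E_2}=C_1\Phi_{F_2}$ in $F_1$ and
$\Phi_{F_2}=C_2\Phi_{E_2}$ in $E_1$. By \eqref{wr} and \eqref{ratio},
$g_{11}g_{22}=C_1C_2(1+O(x^{-1}))$. By Proposition \ref{graph} (1), continuation along $\ba$
multiplies $\Phi_{E_2}$ by $C_1C_2$. The loop surrounds two simple zeros of $V$, so
$V^{-1/4}$ changes sign. Thus $C_1C_2=-\exp\int_\ba\omega$.

Next write $\Phi_{E_2}=C_3\Phi_{E_1}$ in $F_j$, with $j$ as in Proposition \ref{graph} (2).
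Then $\rho=-C_3(1+O(x^{-1}))$. By \eqref{deck} we may take
$\Phi_{E_1}(s-2\pi i)=i\Phi_{E_2}(s)$, so continuation along $\bb$ multiplies $\Phi_{E_2}$
by $iC_3$. In the $z$-plane this loop surrounds two simple zeros and the double pole of
$V$, so $V^{-1/4}$ is unchanged. Thus $iC_3=\exp\int_\bb\omega$.
\end{proof}

\section{Proofs of the main theorems}\label{sc5}

\subsection{A lattice of zeros}
Put $K_\bc=\int_\bc dz/(zw)$. We use two relations of Legendre type:
\begin{align}
\Omega_\ba J_\bb-\Omega_\bb J_\ba&=12\pi i,\label{leg1}\\
\Omega_\ba K_\bb-\Omega_\bb K_\ba&=-4\pi i\,\Omega_* .\label{leg2}
\end{align}
To prove them, cut the curve along $\ba$ and $\bb$ and let $u=\int_\infty^z dz/w$. For a
meromorphic form $\alpha$ we have
$\Omega_\ba\int_\bb\alpha-\Omega_\bb\int_\ba\alpha=2\pi i\sum\operatorname{Res}(u\alpha)$.
For $\alpha=wz^{-2}dz=(4z-A+z^{-2})\,du$ the residues are $4$ at $\infty$ and $1$ at each of
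the two points $0^\pm$ over $0$. This proves \eqref{leg1}, for any nonsingular $\Pi_A$ and
any basis with $\im(\Omega_\bb/\Omega_\ba)>0$. For $\alpha=dz/(zw)$ the sum is
$u(0^-)-u(0^+)$. It equals $-2\Omega_*$, because the path from $0^-$ through $z_2$ to $0^+$
meets neither $\ba$ nor $\bb$.

Now let $y(x)$, $G$ and $x_0$ be as in Theorem \ref{thm1}.

\begin{prop}\label{zeros}
Let $\hat x$ run through points with $i(\hat x-x_0)\equiv-\Omega_0$, such that
$\im e^{-i\phi}\hat x$ is bounded and $\re e^{-i\phi}\hat x\to+\infty$. Then $y$ has a zero
$x_*=\hat x+O(\hat x^{-1})$ with $y'(x_*)=i$ and $H(x_*)=A_\phi+O(\hat x^{-1})$.
\end{prop}

\begin{proof}
By \eqref{om}, the integrals
$$
I_\bc(x,B)=\int_\bc\omega=\frac{ix}6J_\bc+\frac{ia-1}2K_\bc+\frac{iB}2\Omega_\bc
\qquad(\bc=\ba,\bb)
$$
form an affine map $I$ of $\mathbb{C}^2$. Its linear part $T$ is invertible by
\eqref{leg1}. For any choice of the logarithms, solve
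\begin{equation}\label{BS}
I_\ba(\hat x,\hat B)=\log(-g_{11}g_{22}),\qquad I_\bb(\hat x,\hat B)=\log(-i\rho).
\end{equation}
By \eqref{leg1} and \eqref{leg2},
$$
\frac i{2\pi}\bigl(\Omega_\ba\log(-i\rho)-\Omega_\bb\log(-g_{11}g_{22})\bigr)
=-i\hat x+(ia-1)\Omega_* .
$$
Comparison with \eqref{x0} gives $i(\hat x-x_0)\equiv-\Omega_*-\Omega_\ba/2=-\Omega_0$, and
every such $\hat x$ arises from some choice of the logarithms.

Take real parts in \eqref{BS}. Those of the right-hand sides are fixed, and
$\re(i\hat xJ_\bc)$ is bounded by \eqref{BE}. So $\im(\hat B\Omega_\ba)$ and
$\im(\hat B\Omega_\bb)$ are bounded, and hence $\hat B$ is bounded.

Proposition \ref{key} therefore applies on the closed unit ball about $(\hat x,\hat B)$.
Its two error terms form a continuous function $\varepsilon(x,B)=O(\hat x^{-1})$ on this
ball. By Brouwer's theorem the map $(x,B)\mapsto(\hat x,\hat B)-T^{-1}\varepsilon(x,B)$ has
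a fixed point $(x_*,B_*)=(\hat x,\hat B)+O(\hat x^{-1})$. There
$I+\varepsilon=I(\hat x,\hat B)$. So the solution of \eqref{yp} with the initial values
\eqref{sec} at $(x_*,B_*)$ has exactly the given invariants $g_{11}g_{22}$ and $\rho$. By
Proposition \ref{uniq} it is $y(x)$. Lemma \ref{third} gives the value of $H$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
We may decrease $\delta_0$ so that the closed discs of radius $\delta_0$ about
$\mathcal{P}$ are disjoint and contain no zero of $\yas$. Each $x\in S$ is joined to a
point $\hat x$ of Proposition \ref{zeros} by a path of bounded length outside the open
discs. On these paths $\yas$ and $\yas'$ are uniformly bounded, by periodicity.

Regard \eqref{H} as a polynomial first order system for $(y,y',H)$. If the terms with
$1/x$ are dropped, it is solved by $(\yas,\yas',A_\phi)$. By \eqref{wp0} this triple equals
$(0,i,A_\phi)$ at $\hat x$. By Proposition \ref{zeros} the two triples differ by
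$O(x^{-1})$ at $x_*$. Gronwall's inequality along the path from $x_*$ through $\hat x$ to
$x$ shows that $(y,y',H)$ stays finite and that the difference remains $O(x^{-1})$. This
proves \eqref{main}.

The zeros of $\wp'$ are simple. Hence, uniformly away from the poles, a small change of
size $\epsilon$ in the value of $\wp$ can be produced by a change $O(\epsilon^{1/2})$ in its
argument. This gives the last assertion. \qed

\subsection{Proof of Theorem \ref{thm2}}
Equations \eqref{P}--\eqref{p} are invariant under
$(x,y,p,\lambda)=e^{2m\pi i/3}(\tilde x,\tilde y,\tilde p,\tilde\lambda)$. Comparing sectors
and asymptotics, we find $\tilde Y^0_0=Y^0_0$ and
$\tilde Y_0^\infty=Y^\infty_{2m}e^{(2m\pi i/3)\theta\sigma_3}$. By \eqref{Tm}, and since
$-i\theta=a-i/2$, the solution $\tilde y(\tilde x)$ is labelled by $G^{(m)}$. Apply Theorem
\ref{thm1} to it. The result takes the stated form because
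$A_\phi=e^{2m\pi i/3}A_{\tilde\phi}$, and because $\wp$ is multiplied by $e^{2m\pi i/3}$
when its argument and periods are. \qed

\section{The modulus $A_\phi$ and the Stokes graph}\label{sc6}

Of the results of Sections \ref{sc3}--\ref{sc5}, this section uses only \eqref{leg1}.

\subsection{Solution of the Boutroux equations}

\begin{prop}\label{mod}
There is a continuous function $A_\phi$ on $\mathbb{R}$ with these properties.

$(1)$ For $\phi\notin(\pi/3)\mathbb{Z}$, it is the unique $A$ such that $\Pi_A$ is
nonsingular and satisfies \eqref{BE}.

$(2)$ $A_0=3\cdot2^{2/3}$, $A_{\phi+2\pi/3}=e^{2\pi i/3}A_\phi$ and
$A_{-\phi}=\overline{A_\phi}$.

$(3)$ $\im A_\phi<0$ for $0<\phi<\pi/2$.
\end{prop}

\begin{proof}
Put $U(z)=4z+z^{-2}$, so that $w^2/z^2=U-A$, and define
$$
M(A)=\int_0^\infty\frac{dr}{r}\int_0^{2\pi}\sgn\bigl(A-U(re^{i\vartheta})\bigr)\,d\vartheta .
$$
The functions $\sgn z$ and $\sgn z^{-2}$ have mean zero on circles. So the inner integral is
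$O((1+|A|)r^{-1})$ for $r\ge1$ and $O((1+|A|)r^2)$ for $r\le1$, and $M$ is continuous.

For large $|A|$ we have $|U|\le|A|/2$ on the annulus $2|A|^{-1/2}\le r\le|A|/16$. There the
component of $\sgn(A-U)$ in the direction of $A$ is at least $1/2$. The remaining $r$
contribute $O(1)$. Hence $M(A)\to\infty$ as $A\to\infty$.

We have $\re\bigl(\overline{(v-v')}(\sgn v-\sgn v')\bigr)\ge0$, with equality only if
$v/v'>0$. Taking $v=A-U$, $v'=A'-U$ and integrating, we get
\begin{equation}\label{mono}
\re\bigl(\overline{(A-A')}\,(M(A)-M(A'))\bigr)>0\qquad(A\ne A').
\end{equation}
So $M$ is continuous, proper and injective. By invariance of domain it is a homeomorphism
of $\mathbb{C}$. Define
$$
A_\phi=M^{-1}(3\pi e^{-2i\phi}).
$$
The symmetries in (2) follow from $M(\bar A)=\overline{M(A)}$ and
$M(e^{2\pi i/3}A)=e^{2\pi i/3}M(A)$. Assertion (3) is \eqref{mono} for $A_\phi$ and
$A_{-\phi}$.

Let $\Pi_A$ be nonsingular. On each of its two sheets,
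$$
\frac{dz}{w}\wedge\overline{\Bigl(\frac{w\,dz}{z^2}\Bigr)}
=2i\,\overline{\sgn(A-U)}\;\frac{dr}{r}\wedge d\vartheta .
$$
Apply Stokes' theorem to $u\,\overline{wz^{-2}dz}$ on the cut surface, with discs
$|\xi|<\epsilon$ about $0^\pm$ and $\infty$ removed, where $\xi=z$ or $z^{-1/2}$. In these
coordinates $wz^{-2}dz=(\mathrm{const}\cdot\xi^{-2}+O(1))\,d\xi$. The circles contribute
$O(\epsilon)$, since $\oint\xi^n\bar\xi^{-2}d\bar\xi=0$ for $n=0,1$. We obtain
$\Omega_\ba\overline{J_\bb}-\Omega_\bb\overline{J_\ba}=4i\overline{M(A)}$. Together with
\eqref{leg1} this gives
\begin{equation}\label{MB}
\Omega_\ba\im(e^{i\phi}J_\bb)-\Omega_\bb\im(e^{i\phi}J_\ba)
=2e^{-i\phi}\bigl(3\pi e^{2i\phi}-\overline{M(A)}\bigr).
\end{equation}
The periods are independent over $\mathbb{R}$, so \eqref{BE} is equivalent to $A=A_\phi$.

It remains to see when $\Pi_{A_\phi}$ is singular. In \eqref{MB} take $\phi=0$ and
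$A=3\cdot2^{2/3}+\epsilon$ with $\epsilon\to+0$. The roots $z_2<z_1<z_0$ are real, $J_\bb$ is
real, $J_\ba=O(\epsilon)$ and $\Omega_\bb=O(|\log\epsilon|)$. Hence $M(3\cdot2^{2/3})=3\pi$,
that is, $A_0=3\cdot2^{2/3}$. The curve is singular only for the three critical values
$e^{2m\pi i/3}A_0$ of $U$, where $M=3\pi e^{2m\pi i/3}$. These correspond exactly to
$\phi\in(\pi/3)\mathbb{Z}$.
\end{proof}

\subsection{Proof of Proposition \ref{graph}}
The graph $Z_{-\phi}$ is the mirror image of $Z_\phi$. The reflection exchanges the indices
$1,2$ of the faces and reverses the loops. So let $\phi>0$.

Away from multiple roots, and with a suitable real constant added to $\zeta$, the graph has
standard local models. It is a line in the coordinate $\zeta$ at an ordinary point and in
$1/\zeta$ at $0$. It is a tripod in $\zeta^{2/3}$ at a simple root, and a half-line in
$\zeta^{-2}$ at $\infty$. These coordinates depend continuously on $\phi$. Hence $Z_\phi$
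moves by an isotopy for $0<\phi<\pi/3$, and outside a small fixed disc $\Delta$ about $c$
it does so down to $\phi=0$. Its directions are $\arg z\in\phi+\pi\mathbb{Z}$ at $0$ and
$\arg z\in-2\phi+2\pi\mathbb{Z}$ at $\infty$, so the isotopy respects the names
\eqref{rays}. It is thus enough to treat small $\phi$.

For $\phi=0$ we have $\zeta=4(z+c/2)^{3/2}/z$. So $Z_0$ consists of the half-line
$[-c/2,\infty)$ and the closed curve
$$
|z|=c\cos\bigl(\tfrac13\arg z\bigr),\qquad|\arg z|\le\pi .
$$
It crosses $\partial\Delta$ transversally at four points, which lie roughly east, north,
west and south of $c$. The eastern point is joined to $\infty$, the western one to $0$, and
the other two to $z_2$. The same holds for small $\phi$. Taking $\ba=\partial\Delta$, we
obtain (1).

We now determine $Z_\phi\cap\Delta$. The function $J_\ba$ is holomorphic in $A$ and vanishes
at $A_0$. Its derivative there, $-\Omega_\ba/2$, is purely imaginary and nonzero. So
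\eqref{BE} and Proposition \ref{mod} (3) give $\arg(A_\phi-A_0)\to-\pi/2$ as $\phi\to+0$.
Since $U(z_0)=U(z_1)=A_\phi$ and $U''(c)>0$, the number $d=(z_0-z_1)/2$ satisfies
$\arg d\to-\pi/4$. On the perpendicular bisector $z=(z_0+z_1)/2+i\ell d$,
$\ell\in\mathbb{R}$, we have
$$
\frac{d\zeta}{d\ell}=\pm e^{i\phi}\,\frac{2\sqrt{z-z_2}}{z^2}\,\sqrt{1+\ell^2}\;d^{\,2} .
$$
In $\Delta$ the argument of this is close to $\pm\pi/2$. So $\im\zeta$ is strictly monotone
on the chord cut out by $\Delta$, and $Z_\phi$ meets the chord at most once, transversally.

The chord divides $\Delta$ into two parts. One contains $z_0$ and the eastern and southern
points. The other contains $z_1$ and the northern and western points. In each part the graph
has one triple vertex and at most three boundary points. It contains no closed curve, by the
maximum principle for the subharmonic function $|\im\zeta|$. Hence it is a tripod, and the
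two tripods meet on the chord.

So $z_0$ is joined to $z_1$, to $\infty$, and by the lower arc to $z_2$, while $z_1$ is
joined to $0$ and by the upper arc to $z_2$. This is the asserted graph. The loop $\bb$ can
be drawn from $E_2$ along the chord into $F_2$, then across the lower arc into $E_1$, and
then clockwise around the Jordan curve. This proves (2). \qed

\end{document}
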